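\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\corner}{top}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Euc}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}

\title{Dynamic Steiner Spanners for Constant-Curvature Spaces\\ from Euclidean Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

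\begin{abstract}\normalsize
Kisfaludi-Bak and van Wordragen [SoCG'26] proved that any $n$ points in $d$-dimensional Euclidean, spherical or hyperbolic space have a Steiner $(1+\eps)$-spanner with $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\,n)$ edges that can be updated in $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\log n)$ time. Their proof relies on a hyperbolic quadtree and combines separate constructions for different ranges of distances.

We give a short, self-contained proof. It uses one construction for all three geometries and all distances, based on ordinary Euclidean quadtrees in a conformal model. The large-scale behaviour of hyperbolic space is handled by a few lines of calculation with its distance formula.

With the same tools, we also remove the factor $\log(1/\eps)$ for static point sets in all three spaces, which matches the known lower bound.
\end{abstract}

\section{Introduction}

How many edges does a network need if it is to connect $n$ given points by almost shortest routes? A \emph{Steiner $(1+\eps)$-spanner} for a set $P$ in a metric space is a graph $G$ whose vertices are $P$ and possibly further points of the space, whose edges are weighted by the distance between their endpoints, and in which $\dist_G(p,q)\le(1+\eps)\dist(p,q)$ for all $p,q\in P$. The additional vertices are its \emph{Steiner points}.

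In Euclidean space $\Euc^d$, spanners of linear size go back to Clarkson~\cite{Clarkson} and Keil~\cite{Keil}. Le and Solomon~\cite{LS} showed that $\Theta_d(\eps^{1-d}n)$ is the right edge count without Steiner points, and that Steiner points improve the dependence on $\eps$ quadratically. The Steiner tree covers of Chang et al.~\cite{Chang} give $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\,n)$ edges, and Bhore and T\'oth~\cite{BT} proved a lower bound of $\Omega_d(\eps^{(1-d)/2}n)$.

Hyperbolic space $\Hyp^d$ looks harder, because its balls grow exponentially and packing arguments fail. Steiner spanners in this setting were given by Krauthgamer and Lee~\cite{KL}, by Park and Vigneron~\cite{PV}, and by Kisfaludi-Bak and van Wordragen~\cite{KW24}, who designed a hyperbolic quadtree for the purpose. The last two authors then reached $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\,n)$ edges in $\Euc^d$, in $\Hyp^d$ and on the sphere $\Sph^d$, with a spanner that supports insertions and deletions~\cite{KW}. Their proof has one construction for $\Euc^d$, $\Sph^d$ and short hyperbolic distances, a second for longer distances when $d\geq3$, and a third that also covers $\Hyp^2$. On top of the hyperbolic quadtree and its shifting theorem, it needs a further shifting lemma for tilings, two detour estimates, and an estimate on how closely long geodesics follow a tiling.

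\begin{question}\label{q:simple}
Can a single construction, using only Euclidean quadtrees, achieve these bounds in all three geometries?
\end{question}

There is also the matter of the logarithm. For static point sets in $\Euc^d$ it is known to be unnecessary; see Bhore et al.~\cite{Bhore}, who credit this to Le and Solomon. Kisfaludi-Bak and van Wordragen~\cite{KW26} recently obtained $\Oh(n/\sqrt\eps)$ edges for subsets of $\Hyp^2$ of diameter at most $\frac14$. For general subsets of $\Hyp^2$, they still list the bound of~\cite{KW} as the best known.

\begin{question}\label{q:log}
Do $\Oh_d(\eps^{(1-d)/2}n)$ edges suffice for every set of $n$ points in $\Hyp^d$ or $\Sph^d$?
\end{question}

\paragraph*{Our contribution}
We answer Question~\ref{q:simple} with a new proof of the main theorem of~\cite{KW}.

\begin{theorem}[Kisfaludi-Bak and van Wordragen~\cite{KW}]\label{thm:main}
For $\eps\in(0,\frac12]$, every set $P$ of $n$ points in $\Euc^d$, $\Sph^d$ or $\Hyp^d$ has a Steiner $(1+\eps)$-spanner with $\Oh_d(\eps^{(1-d)/2}\log\frac1\eps\cdot n)$ edges. The spanner can be maintained in $\Oh_d(\eps^{(1-d)/2}\log\frac1\eps\cdot\log n)$ time per insertion or deletion of a point.
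\end{theorem}

As in~\cite{KW}, the factor hidden by $\Oh_d$ is $d^{\Oh(d)}$, and we use the same model of computation. The updates are deterministic and their time bound is worst-case. The proof uses no lemma from~\cite{KW} or~\cite{KW24} and no earlier spanner. It assumes only the standard formulas of the three geometries, balanced search trees and elementary quadtree operations. Our spanner is not bipartite, so it does not replace the bipartite spanners that~\cite{KW} use for nearest neighbour queries.

A short additional argument, which Theorem~\ref{thm:main} does not depend on, answers Question~\ref{q:log}.

\begin{theorem}\label{thm:optimal}
For $\eps\in(0,\frac12]$, every set of $n$ points in $\Euc^d$, $\Sph^d$ or $\Hyp^d$ has a Steiner $(1+\eps)$-spanner with $\Oh_d(\eps^{(1-d)/2}n)$ edges.
\end{theorem}

To our knowledge this is new for $\Hyp^d$ and $\Sph^d$. It matches the lower bound of~\cite{BT}, which also applies in these two spaces, as observed in~\cite{KW}.

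\subsection{Technical overview and key ideas}

We keep the outline of the Euclidean construction in~\cite{KW}. Among $\Oh(d)$ shifted quadtrees, there is one where a given pair $p,q$ shares a cell $C$ that is not much larger than their distance. This cell has $\Oh_d(\eps^{(1-d)/2})$ Steiner points, called \emph{portals}, placed on grid hyperplanes at relative spacing $\sqrt\eps$. Such a coarse spacing suffices because the cost of a detour is quadratic in its width, an idea due to Le and Solomon~\cite{LS}.

\subparagraph{Euclidean cells in hyperbolic space.}
Our first change is to use Euclidean cubes in the half-space model. Such a cube may have infinite hyperbolic diameter. However, a point of a geodesic segment that is at Euclidean distance about $\rho$ from both ends has height at least about $\rho$. Near that point the hyperbolic metric is a multiple of the Euclidean one up to a constant factor, so the Euclidean portals still work (Lemma~\ref{lem:portal}).

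\subparagraph{Lifted hubs.}
We cannot afford to join the portals of $C$ to all input points in $C$. The usual remedy is to let one input point represent each small subcell. In $\Hyp^d$ this fails, since the points of a small Euclidean cell can be very far apart. Our second change is to represent a cell by a Steiner point high above it, its \emph{hub}. Walking up the quadtree then means climbing almost vertically, and such a climb shortens the remaining distance to $q$ by almost exactly its own length (Lemma~\ref{lem:lift}). Routes that go up, across and down also appear in~\cite{KL,PV,KW24,KW}, where they follow hierarchies made for hyperbolic space. Here they come from the Euclidean quadtree itself, and there are no cases depending on the distance.

\subparagraph{Organisation.}
Section~\ref{sec:prelims} describes the models. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:optimal} proves Theorem~\ref{thm:optimal}, and Section~\ref{sec:conclusion} lists open problems.

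\section{Preliminaries}\label{sec:prelims}

For $d=1$ it suffices to join consecutive points along the line or circle, so assume $d\ge2$. We fix $\eta=\eps/50\le\frac1{100}$. We write $|pq|$ for the distance in the geometry at hand, and $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean and maximum norms on $\Reals^d$. The unit vectors are $e_1,e_2,\dots$, and $z(x)$ is the last coordinate of $x$. Each geometry is modelled by a domain $X\subseteq\Reals^d$ with a \emph{density} $\lambda$, where the length of a curve is the integral of $\lambda$ with respect to Euclidean arc length. For $\Euc^d$ we have $X=\Reals^d$ and $\lambda=1$.

The algorithms have floor and bitwise operations available, and all points that are ever inserted lie in a bounded region known in advance, whose size enters none of the bounds. Both assumptions are also made in~\cite{KW}; see~\cite{deBerg} for a discussion of the first. Edge weights are implicit in the positions of the endpoints. We allow several vertices to have the same position, since identifying them increases neither distances nor the number of edges.

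\paragraph{Spherical geometry.}
View $\Sph^d$ as the unit sphere in $\Reals^{d+1}$, and let $P_i=\{p\in P: p_i\le\frac45\}$ for $i=1,2,3$. A unit vector has at most one coordinate above $\frac45$, so any two points of $P$ lie in a common $P_i$. It therefore suffices to maintain a spanner for each $P_i$. As in~\cite{KW} we use stereographic projection, here $p\mapsto(p_j)_{j\ne i}/(1-p_i)$. It gives the model $X=\Reals^d$ with $\lambda(x)=2/(1+\|x\|^2)$, and the image of $p\in P_i$ has squared norm $(1+p_i)/(1-p_i)\le9$.

From now on, $P$ is thus a set of points of norm at most $3$ in this model. An arc is at least as long as its chord, so
\begin{equation}\label{eq:sphere}
|pq|\ \ge\ \frac{2\|p-q\|}{\sqrt{(1+\|p\|^2)(1+\|q\|^2)}}\ \ge\ \frac{\|p-q\|}{5}\qquad\text{for } p,q\in P.
\end{equation}
Note also that $\lambda\le2$ and $\|\nabla\ln\lambda(x)\|=2\|x\|/(1+\|x\|^2)\le1$ everywhere.

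\paragraph{Hyperbolic geometry.}
The half-space model has $X=\{x: z(x)>0\}$ and $\lambda=1/z$. Its geodesics are the vertical rays and the semicircles orthogonal to the hyperplane $z=0$. If $\bar q$ is the mirror image of $q$ in that hyperplane, then $\|p-\bar q\|^2=\|p-q\|^2+4z(p)z(q)$. Put $F(p,q)=\|p-q\|+\|p-\bar q\|$. The standard distance formula can then be written as
\begin{equation}\label{eq:hyp}
|pq|\ =\ 2\arsinh\frac{\|p-q\|}{2\sqrt{z(p)z(q)}}\ =\ 2\ln\frac{F(p,q)}{2}-\ln z(p)-\ln z(q).
\end{equation}
In particular $e^{-|pq|}=4z(p)z(q)/F(p,q)^2=(\|p-\bar q\|-\|p-q\|)/F(p,q)$, which gives
\begin{equation}\label{eq:ratio}
\frac{2\|p-q\|}{F(p,q)}\ =\ 1-e^{-|pq|}\ \le\ |pq|.
\end{equation}

\section{Euclidean, spherical and hyperbolic geometry}\label{sec:main}

\subsection{Quadtrees}

This subsection is standard and purely Euclidean. Let the input lie in the cube $o+[0,W)^d$, where we take $W=7$ in the spherical case. Let $m$ be the odd number in $\{d+1,d+2\}$. For $j=0,\dots,m-1$, the quadtree $\cQ_j$ has the root cell $o-\frac{jW}{m}(1,\dots,1)+[0,2W)^d$, and each cell is split into $2^d$ half-open children of half its side length. Cells need not be contained in $X$. We write $\sigma(C)$ for the side length of a cell $C$, and $\lca_j(p,q)$ for the smallest cell of $\cQ_j$ containing two distinct points $p,q$. The following lemma is due to Chan~\cite{Chan}; see also~\cite{CHJ}.

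\begin{lemma}\label{lem:shift}
For distinct $p,q\in P$ there is a $j$ with $\sigma(\lca_j(p,q))\le2m\|p-q\|_\infty$.
\end{lemma}
\begin{proof}
Let $\delta=\|p-q\|_\infty$. If $m\delta\ge W$, then every $j$ works. Otherwise choose $\sigma=W/2^i$ with $i\ge0$ and $m\delta<\sigma\le2m\delta$. Along any axis, the walls between the cells of side $\sigma$ in $\cQ_j$ have offset $-2^ij\sigma/m$ from $o$, modulo $\sigma$. As $m$ is odd, the numbers $2^ij$ are distinct modulo $m$. Parallel walls from different quadtrees are therefore at least $\sigma/m>\delta$ apart, so each axis separates $p$ from $q$ in at most one quadtree. Since $m>d$, some quadtree has $p$ and $q$ in one cell of side $\sigma$.
\end{proof}

The \emph{compressed quadtree} $T_j$ has the points of $P$ as its leaves and the cells $\lca_j(p,q)$ for distinct $p,q\in P$ as its inner nodes. We treat a leaf as a cube of side length $0$. The parent of a node is the smallest node that properly contains it. Inner nodes have at least two children, so there are fewer than $n$ of them, and $T_j$ has fewer than $2n$ edges.

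The \emph{Z-order} on cells and points is the depth-first preorder of $\cQ_j$. In this order, each cell is directly followed by its contents. Comparing two objects in the Z-order and computing $\lca_j$ take $\Oh(d)$ time in our model~\cite[Chapter~2]{HP}.

\begin{lemma}\label{lem:tree}
Inserting or deleting a point adds or removes at most four edges of $T_j$, and $T_j$ can be updated in $\Oh(d\log n)$ time.
\end{lemma}
\begin{proof}
Keep the points in one balanced search tree and all nodes in another, both in Z-order. When $p$ is inserted into a non-empty set, let $w$ be the smallest cell containing $p$ and an old point. It equals $\lca_j(p,q)$ for a neighbour $q$ of $p$ in the Z-order, and it is the only inner node that can be new. If it is new, then the next node $v$ in the Z-order is the largest old node inside $w$. We put $w$ in the place of $v$ and make $v$ its child. In either case we attach $p$ to $w$. A deletion removes the leaf, and splices out its parent if that has only one child left.
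\end{proof}

\subsection{Steiner spanner}

We need three geometric lemmas. The first is the classical second-derivative bound for distance functions. It takes the place of both detour estimates in~\cite{KW}.

\begin{lemma}\label{lem:detour}
Let $y$ lie on a shortest curve from $p$ to $q$, and let $0<a\le\min\{|py|,|yq|\}$, with $a\le1$ in the hyperbolic case. If $h=|ys|\le a/2$, then $|ps|+|sq|\le|pq|+3h^2/a$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a unit-speed geodesic with $\gamma(0)=y$ and $\gamma(h)=s$, and let $r(t)=|p\gamma(t)|$ for $|t|\le a/2$. Then $r\ge a/2$, and on the sphere also $r\le|py|+a/2<|pq|\le\pi$. Hence $r$ is smooth, with $|r'|\le1$. The law of cosines for the triangle $p\,y\,\gamma(t)$ gives $(r^2)''=2$ in $\Euc^d$, $(\cos r)''=-\cos r$ in $\Sph^d$, and $(\cosh r)''=\cosh r$ in $\Hyp^d$. Expanding these, we get respectively
\[
r''=(1-r'^2)/r,\qquad r''=(1-r'^2)\cot r,\qquad r''=(1-r'^2)\coth r.
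\]
As $\cot r\le1/r$ and $\coth r\le1+1/r$, we have $r''\le3/a$ in each case. The same holds for the distance to $q$, so $f(t)=|p\gamma(t)|+|\gamma(t)q|$ has $f''\le6/a$. By the triangle inequality $f$ attains its minimum $|pq|$ at $0$. Thus $f'(0)=0$ and $f(h)\le|pq|+3h^2/a$.
\end{proof}

Let $k=\lceil12\sqrt{d/\eta}\,\rceil$. For $\rho>0$, let $\Lambda_\rho$ be the set of points of $X\cap\frac\rho k\Ints^d$ that have at least one coordinate in $\rho\Ints$.

\begin{lemma}\label{lem:portal}
Let $p,q\in X$ with $\|p-q\|_\infty\ge4\rho$, where $\rho\le1$ in the spherical case. Then there is a point $s\in\Lambda_\rho$ with
\[
2\rho\le\|p-s\|_\infty\le3\rho\qquad\text{and}\qquad|ps|+(1-\eta)|sq|\le|pq|.
\]
\end{lemma}
\begin{proof}
Take a cube of the grid $\rho\Ints^d$ that contains $p$, and let $B$ be the closed concentric cube of side $5\rho$. In the maximum norm, all points of $\partial B$ are at distance between $2\rho$ and $3\rho$ from $p$. A shortest curve from $p$ to $q$ therefore meets $\partial B$ in a point $y$, and both $\|p-y\|_\infty$ and $\|q-y\|_\infty$ are at least $\rho$. Round each coordinate of $y$ to a nearest multiple of $\rho/k$. This gives a point $s\in\partial B$ with $\|y-s\|\le\sqrt d\rho/(2k)$.

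In the hyperbolic case we have $z(y)\ge\rho$. Indeed, the geodesic descends monotonically from $y$ to at least one of $p$ and $q$. On the way it moves vertically by less than $z(y)$. If it is not vertical, it follows a semicircle of some radius $r$, where $z(y)=r\sin\varphi$ with $0<\varphi\le\pi/2$. It then moves horizontally by at most $r(1-\cos\varphi)\le r\sin\varphi=z(y)$. So one of $\|p-y\|_\infty$ and $\|q-y\|_\infty$ is at most $z(y)$, as required.

Let $D$ be the Euclidean ball of radius $\rho/2$ around $y$; it contains $s$. In all three geometries,
\[
D\subset X\qquad\text{and}\qquad\lambda(y)/2\le\lambda\le2\lambda(y)\ \text{ on }D.
\]
This is trivial in $\Euc^d$, follows from $\|\nabla\ln\lambda\|\le1$ in $\Sph^d$, and follows from $z(y)\ge\rho$ in $\Hyp^d$. In particular $s\in\Lambda_\rho$. Put $a=\rho\lambda(y)/4$, which is at most $\frac14$ in $\Hyp^d$. A curve from $y$ that leaves $D$ has length at least $a$, so $|py|,|yq|\ge a$. The straight segment from $y$ to $s$ shows that
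\[
h=|ys|\le2\lambda(y)\|y-s\|\le4a\sqrt d/k\le a\sqrt\eta/3.
\]
Hence $h\le a/2$ and $|sq|\ge a/2$. Lemma~\ref{lem:detour} gives $|ps|+|sq|-|pq|\le\eta a/3\le\eta|sq|$.
\end{proof}

A \emph{path} is a finite sequence of points in $X$, and its \emph{weight} is the sum of $|xx'|$ over its steps $x\to x'$. We call it \emph{steep} if every step satisfies $\|x'-x\|\le(1+\eta)(z(x')-z(x))$. This resembles the cone restriction of~\cite{Bhore}, except that our cone always points upwards.

\begin{lemma}\label{lem:lift}
Let $p,q\in P$. Suppose that steep paths lead from $p$ to $p'$ and from $q$ to $q'$, each of Euclidean length at most $\eta\|p-q\|$. Then their weights $\ell_p$ and $\ell_q$ satisfy
\[
\ell_p+|p'q'|+\ell_q\le(1+40\eta)|pq|.
\]
\end{lemma}
\begin{proof}
In $\Euc^d$ and $\Sph^d$ we have $\lambda\le2$ and $\|p-q\|\le5|pq|$, see~\eqref{eq:sphere}. So $\ell_p,\ell_q\le10\eta|pq|$, and the lemma follows from $|p'q'|\le\ell_p+|pq|+\ell_q$.

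In $\Hyp^d$, integrating $1/z$ along the straight steps gives $\ell_p\le(1+\eta)\ln\frac{z(p')}{z(p)}$, and likewise for $q$. The Euclidean triangle inequality gives $F(p',q')\le F(p,q)+4\eta\|p-q\|$. By~\eqref{eq:hyp} and then~\eqref{eq:ratio},
\[
\ln\frac{z(p')}{z(p)}+|p'q'|+\ln\frac{z(q')}{z(q)}
=|pq|+2\ln\frac{F(p',q')}{F(p,q)}
\le|pq|+\frac{8\eta\|p-q\|}{F(p,q)}
\le(1+4\eta)|pq|.
\]
Thus $\ell_p+|p'q'|+\ell_q\le(1+\eta)(1+4\eta)|pq|\le(1+40\eta)|pq|$.
\end{proof}

\paragraph{Constructing the Steiner spanner $G$.}
For a cell $C$, let $\rho(C)=\sigma(C)/(10m)$. In the spherical case this is at most $14/30$, so Lemma~\ref{lem:portal} applies to it. The set $\Pi(C)$ of \emph{portals} of $C$ consists of the points of $\Lambda_{\rho(C)}$ within distance $4\rho(C)$ of $C$ in the maximum norm. They lie in a cube of side $(10m+8)\rho(C)$, so their number is at most
\[
N=d\,(10m+9)\bigl((10m+8)k+1\bigr)^{d-1}=d^{\Oh(d)}\eps^{(1-d)/2}.
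\]
For a node $v$ of $T_j$, let $\corner(v)$ be its corner with the largest coordinates. The \emph{hub} of $v$ is
\[
\hat v=\corner(v)+\frac d\eta\,\sigma(v)\,e_d.
\]
The hub of a leaf is the input point itself. Every hub is at least as high as some input point, so it lies in $X$. Let $M=20md/\eta^2$. For every $j$ and every node $v$ of $T_j$ with parent $w$, the graph $G$ has
\begin{itemize}
\item an edge from $\hat v$ to $\hat w$, and
\item an edge from $\hat v$ to each portal of each cell $C$ of $\cQ_j$ with $w\subseteq C$ and $\sigma(C)\le M\sigma(w)$.
\end{itemize}
The cells $C$ in the second item need not be nodes of $T_j$. These edges therefore depend only on $v$ and $w$, and we say that the tree edge $vw$ \emph{owns} them.

\begin{lemma}\label{lem:size}
The graph $G$ has $\Oh_d(\eps^{(1-d)/2}\log\frac1\eps\cdot n)$ edges. It can be maintained in $\Oh_d((\eps^{(1-d)/2}+\log n)\log\frac1\eps)$ time per insertion or deletion.
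\end{lemma}
\begin{proof}
Each of the fewer than $2mn$ tree edges uses at most $L=1+\log_2M=\Oh(\log\frac d\eps)$ cells, so it owns at most $1+LN$ edges. This gives the edge count.

Store $G$ in doubly linked adjacency lists, and let each tree edge point to the edges it owns. For each $j$, keep the at most $2nL$ cells in use in a balanced search tree. Each of these cells holds its portal vertices and a count of the tree edges using it, and is discarded when the count reaches zero. Adding or removing a tree edge then takes $\Oh(dL(N+\log(nL)))$ time. This is $\Oh(dL(N+\log n))$, because $L=\Oh(k)=\Oh(N)$. By Lemma~\ref{lem:tree}, an update changes at most $4m$ tree edges, which are found in $\Oh(md\log n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:size}, only the stretch remains to be bounded.

We first look at the edges between hubs. Let $v$ have parent $w$, and put $t=\sigma(w)-\sigma(v)$. Since $v\subset w$, we have $\hat w-\hat v=\xi+\frac d\eta te_d$ with $\xi\in[0,t]^d$. Here $\|\xi\|\le dt$ and $z(\xi)\ge0$, so
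\[
\|\hat w-\hat v\|\le(1+\eta)\tfrac d\eta t\le(1+\eta)(z(\hat w)-z(\hat v)).
\]
The hubs from a leaf up to any ancestor $u$ thus form a steep path in $G$. The values $t$ along it sum to $\sigma(u)$, so its Euclidean length is at most $\frac{2d}\eta\sigma(u)$.

Now let $p,q\in P$ be distinct. Take $j$ from Lemma~\ref{lem:shift}, and let $C=\lca_j(p,q)$ and $\rho=\rho(C)$. Then $\|p-q\|_\infty\ge5\rho$. Let $u$ be the highest ancestor of $p$ in $T_j$ with $\sigma(u)\le\sigma(C)/M$, possibly $p$ itself, and let $p'=\hat u$. The parent $w$ of $u$ has $w\subseteq C$ and $\sigma(C)<M\sigma(w)$, so $p'$ is adjacent to all of $\Pi(C)$. The steep path from $p$ to $p'$ has Euclidean length at most
\[
\frac{2d}{\eta}\cdot\frac{\sigma(C)}M=\eta\rho\le\eta\|p-q\|.
\]
Define $q'$ in the same way, and let $\ell_p,\ell_q$ be the weights of the two steep paths.

We have $\|p'-q'\|_\infty\ge5\rho-2\eta\rho\ge4\rho$. Lemma~\ref{lem:portal} gives a point $s\in\Lambda_\rho$ with $\|p'-s\|_\infty\le3\rho$ and $(1-\eta)(|p's|+|sq'|)\le|p'q'|$. As $\|p-s\|_\infty\le4\rho$, the point $s$ is a portal of $C$, so it is adjacent to both $p'$ and $q'$. By Lemma~\ref{lem:lift},
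\[
\dist_G(p,q)\le\ell_p+|p's|+|sq'|+\ell_q\le\frac{\ell_p+|p'q'|+\ell_q}{1-\eta}\le\frac{1+40\eta}{1-\eta}|pq|\le(1+\eps)|pq|.\qedhere
\]
\end{proof}

\section{Optimal static Steiner spanner}\label{sec:optimal}

The factor $\log\frac1\eps$ arises because a hub is joined to the portals of $L$ cells. To avoid it, we give portals to only $n/N$ cells of each quadtree. We can then afford complete graphs on neighbouring sets of portals, and hubs are no longer needed. The division of the quadtree is in the spirit of Frederickson's tree clustering~\cite{Frederickson}, and the induction follows the usual analysis of cone-based spanners~\cite{Clarkson,Keil}. Chains of portals at spacing $\sqrt\eps$ are also used, at a fixed scale, in~\cite{KW26}.

\paragraph{Constructing the Steiner spanner $G'$.}
If $n<N$, the complete graph on $P$ proves Theorem~\ref{thm:optimal}, so assume $n\ge N$. We do the following for each $j$. Let $R$ consist of every $N$-th point of $P$ in the Z-order of $\cQ_j$. \emph{Mark} the root of $\cQ_j$ and all cells $\lca_j(r,r')$ for distinct $r,r'\in R$. This marks at most $|R|\le n/N$ cells.

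The \emph{successors} of a marked cell $C$ are the maximal marked cells properly contained in it. A point of $P\cap C$ is \emph{free} in $C$ if it lies in no successor of $C$. Let $V(C)$ consist of the free points of $C$, the portals of $C$, and the portals of the successors of $C$. The graph $G'$ is the union of the complete graphs on all sets $V(C)$.

\begin{lemma}\label{lem:bags}
Each of the $2^d$ children of a marked cell $C$ contains at most one successor of $C$ and at most $2N$ free points of $C$.
\end{lemma}
\begin{proof}
Let $Q$ be a child of $C$. If $|Q\cap R|\ge2$, then the smallest cell containing $Q\cap R$ is marked and contains every marked cell in $Q$, so it is the only successor in $Q$. Otherwise $Q$ contains no marked cell. The points of $P\cap Q$ are consecutive in the Z-order. Remove those in the successor in the first case, and the point of $R$, if any, in the second. At most two runs of consecutive points remain. They avoid $R$, so each has fewer than $N$ points.
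\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Lemma~\ref{lem:bags} we have $|V(C)|\le2^{d+2}N$. So $G'$ has at most $m\cdot\frac nN\cdot(2^{d+2}N)^2=d^{\Oh(d)}\eps^{(1-d)/2}n$ edges. For the stretch we use the following claim.

\begin{claim*}
Let $C$ be marked, $p\in P\cap C$ and $s\in V(C)$. If $p$ lies in a successor $C'$ of $C$, assume that $\|p-s\|_\infty\ge4\rho(C')$. Then $(1-\eta)\dist_{G'}(p,s)\le|ps|$.
\end{claim*}

We prove this by induction, from smaller marked cells to larger ones. If $p$ is free in $C$, then $p$ and $s$ are equal or adjacent. Otherwise, apply Lemma~\ref{lem:portal} to $p$, $s$ and $\rho(C')$. It gives a point $s'\in\Pi(C')\subseteq V(C)\cap V(C')$ with $\|p-s'\|_\infty\ge2\rho(C')$. This is at least $4\rho(C'')$ for every successor $C''$ of $C'$, so the induction hypothesis applies to $C'$, $p$ and $s'$. Therefore
\[
(1-\eta)\dist_{G'}(p,s)\le|ps'|+(1-\eta)|s's|\le|ps|,
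\]
which proves the claim.

For distinct $p,q\in P$, take $j$ from Lemma~\ref{lem:shift}, so that $\|p-q\|_\infty\ge5\rho(\lca_j(p,q))$. Let $C$ be the smallest marked cell of $\cQ_j$ containing both points. Suppose first that one of them, say $q$, is free in $C$. A successor of $C$ that contains $p$ does not contain $q$, so it lies inside $\lca_j(p,q)$. The claim thus applies with $s=q$.

Otherwise $p$ and $q$ lie in different successors of $C$, and $C=\lca_j(p,q)$ by Lemma~\ref{lem:bags}. Lemma~\ref{lem:portal} gives $s\in\Pi(C)$ with $(1-\eta)(|ps|+|sq|)\le|pq|$ and $2\rho(C)\le\|p-s\|_\infty\le3\rho(C)$. Then also $\|q-s\|_\infty\ge2\rho(C)$, so the claim applies both to $p,s$ and to $q,s$. In either case $\dist_{G'}(p,q)\le(1-\eta)^{-2}|pq|\le(1+\eps)|pq|$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Euclidean quadtrees in a conformal model give near-optimal dynamic Steiner spanners, and optimal static ones, in all three spaces of constant curvature. We leave two questions open.
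\begin{itemize}
\item Can the edge count of Theorem~\ref{thm:optimal} be maintained in $\Hyp^d$ with worst-case update time $\Oh_d(\eps^{(1-d)/2}\log n)$? In $G'$, marking a single new cell can change on the order of $N^2$ edges.
\item Lemmas~\ref{lem:portal} and~\ref{lem:lift} are all that the constructions need from the geometry. Which metrics of non-constant curvature satisfy them?
\end{itemize}

\end{document}
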